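\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{$p$-adic moments by Lagrange interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Kriz and Nordentoft for the $p$-adic
valuation of weighted moments of central $L$-values in families of order $p$
twists. Their weights are, up to a common factor, Lagrange interpolation
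coefficients. Each moment is therefore a value of a polynomial, and one term
of that polynomial dominates. The proof identifies the constants in the
formula and the point from which it holds. We also correct the accompanying
vanishing criterion in a degenerate case.
\end{abstract}
\maketitle

\section{Introduction}
Let $E/\Q$ be an elliptic curve with good ordinary reduction at $p$. By work
of Mazur--Swinnerton-Dyer \cite{MSD} and Rohrlich \cite{Rohrlich}, twisting
$E$ by a character of large order $p^n$ of the cyclotomic $\Z_p$-extension
gives a normalized central $L$-value of valuation
\[
\mu+\frac{\lambda}{p^n-p^{n-1}},
\]
with $\mu,\lambda$ independent of $n$. Kriz and Nordentoft
\cite[Theorem 1.1]{KN} discovered a similar law for characters of order $p$
and growing conductor, in which the single $L$-value is replaced by a moment
weighted by cyclotomic units. The purpose of this note is to derive their law
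from an identity between finite sums.

\subsection{Previous work}
Congruences between order $p$ twists were applied to non-vanishing by
Fearnley--Kisilevsky--Kuwata \cite{FKK}. Kriz and Nordentoft \cite{KNhor}
assembled these twists into a measure, the \emph{horizontal $p$-adic
$L$-function}; see \cite{FN} for later developments. The proof of the moment
formula in \cite{KN}, which is the only one we know of, starts from this
measure. It is carried to $\Z_p$ by a \emph{digit map}, converted to a power
series by the Amice transform, and factored by the Weierstrass preparation
theorem. The Fourier coefficients of the digit map are then computed in order
to recognize the moments as values of the power series.

\subsection{Moments of order $p$ twists}
Fix a prime $p$, an embedding $\overline{\Q}\hookrightarrow\C_p$, and
primitive $p^n$-th roots of unity $\zeta_{p^n}$ with
$\zeta_{p^{n+1}}^p=\zeta_{p^n}$. We normalize $v_p(p)=1$ and write
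$\varphi(p^n)=p^n-p^{n-1}$, so that $v_p(\zeta_{p^n}-1)=1/\varphi(p^n)$.

Let $f_1,\dots,f_m$ be holomorphic newforms, not necessarily distinct, of even
weights $k_1,\dots,k_m$ and trivial nebentypus. Their Fourier coefficients
generate a finite extension of $\Q_p$. Let $R$ be its ring of integers,
$\varpi$ a uniformizer and $e=1/v_p(\varpi)$. Let $\ell_1,\ell_2,\dots$ be
distinct primes congruent to $1$ modulo $p$, and let $r\geq0$. We assume that
each $\ell_i$ with $i>r$ is a \emph{joint Taylor--Wiles prime}: it divides
none of the levels, and $a_{f_h}(\ell_i)-2\in R^\times$ for all $h$. Choose
generators $b_i$ of $(\Z/\ell_i)^\times$ and put $L_n=\ell_1\cdots\ell_n$.

Let $X_n$ be the group of primitive Dirichlet characters $\chi$ with
$\chi^p=\one$ and conductor $D_\chi\mid L_n$, and let $X=\bigcup_nX_n$. For
each $i$ write $\chi=\chi_{(i)}\chi^{(i)}$, where the conductor of
$\chi_{(i)}$ divides $\ell_i$ and that of $\chi^{(i)}$ is prime to $\ell_i$.
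The functions
\[
x_i(\chi):=\chi_{(i)}(b_i),\qquad 1\leq i\leq n,
\]
identify $X_n$ with the set of $n$-tuples of $p$-th roots of unity. Let
$\chi_n\in X_n$ be the character of conductor $\ell_n$ with
$\chi_n(b_n)=\zeta_p$.

Let $f$ be one of the $f_h$, of weight $k$, and let $\epsilon_f$ be the
trivial character modulo its level. Put
\[
P_{f,i}(\chi):=a_f(\ell_i)\ell_i^{1-k/2}
-\epsilon_f(\ell_i)\chi^{(i)}(\ell_i)-\overline{\chi^{(i)}}(\ell_i).
\]
For $i>r$ this is a $p$-adic unit, as it has the same reduction as
$a_f(\ell_i)-2$. For even $\chi\in X$ the \emph{modified $L$-value} is
\begin{equation}\label{eq:Lstar}
L_f^*(\chi):=\prod_{\substack{i\leq r\\ \ell_i\nmid D_\chi}}P_{f,i}(\chi)
\prod_{\substack{i>r\\ \ell_i\mid D_\chi}}P_{f,i}(\chi)^{-1}\cdot
\frac{\tau(\overline\chi)L(f,\chi,k/2)}{\Omega_f^+}.
\end{equation}
Here $L(f,\chi,s)=\sum a_f(n)\chi(n)n^{-s}$, $\tau$ is the Gauss sum, and
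$\Omega_f^+$ is any period that makes the modular symbols $p$-integral, see
\eqref{eq:symbol}. This is \cite[(2.6)]{KN}, except that we also allow
$\ell_1,\dots,\ell_r$ to divide the level. Odd characters occur only for
$p=2$, and for them we put $L_f^*(\chi)=0$.

\subsubsection{Statement of results}
For a function $\Phi:X\to\C_p$ and $n\geq1$, define the moment
\begin{equation}\label{eq:moment}
S_n(\Phi):=\frac1{p^{n-1}}\sum_{\chi\in X_{n-1}}\Phi(\chi\chi_n)
\prod_{i=1}^{n-1}
\frac{\zeta_{p^{n-i+1}}-1}{\zeta_{p^{n-i+1}}\,x_i(\chi)^{-1}-1}.
\end{equation}

\begin{theorem}[Kriz--Nordentoft]\label{thm:main}
Let $\Phi=L_{f_1}^*\cdots L_{f_m}^*$. There exist
$\mu\in\frac1e\Z_{\geq0}\cup\{\infty\}$ and $\lambda\in\Z_{\geq0}$ such that
\begin{equation}\label{eq:main}
v_p(S_n(\Phi))=\mu-\frac1{p-1}+\frac{\lambda+1}{p^n-p^{n-1}}
\qquad\text{whenever }p^n-p^{n-1}>e\lambda.
\end{equation}
Moreover, $\mu=\infty$ if and only if $\Phi$ vanishes identically. Provided
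the first product in \eqref{eq:Lstar} never vanishes (for instance if $r=0$),
this is equivalent to
\begin{equation}\label{eq:vanish}
\prod_{h=1}^mL(f_h,\chi,k_h/2)=0\qquad\text{for all even }\chi\in X.
\end{equation}
\end{theorem}

The proof runs as follows. By the Hecke relations for modular symbols, $\Phi$
is given on $X_n$ by a polynomial over $R$ in $x_1-1,\dots,x_n-1$, of degree
less than $p$ in each variable. Up to an explicit factor, \eqref{eq:moment} is
Lagrange's formula for the value of this polynomial at
$(x_1,\dots,x_n)=(\zeta_{p^n},\dots,\zeta_p)$. At that point the $p^n$
monomials have the valuations $j/\varphi(p^n)$, $0\leq j<p^n$, and the
ultrametric inequality gives \eqref{eq:main}. We need no measure on $\Z_p$,
Amice transform or Weierstrass preparation, and we assume no result of
\cite{KN} or \cite{KNhor}. The one substantial result quoted is the period
theorem of Manin and Shimura.

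\begin{remark}\label{rem:proviso}
In \cite{KN} the equivalence of $\mu=\infty$ with the vanishing of the
unmodified $L$-values is stated without the proviso, although the argument
there gives the criterion $\Phi=0$. The proviso cannot simply be dropped:
Section \ref{sec:degenerate} contains a counterexample with $p=2$. We do not
know whether it is needed for odd $p$. In the same section we show that it
becomes unnecessary for every $p$ if the first product is omitted from
\eqref{eq:Lstar}.
\end{remark}

\begin{remark}
If $\chi_n$ is even, as it always is for odd $p$, then only even $\chi$
contribute to \eqref{eq:moment}, and this is exactly the sum in \cite{KN}. If
$p=2$ and $\chi_n$ is odd, our sum runs over those $\chi$ for which
$\chi\chi_n$ is even, as the period $\Omega_f^+$ requires. Odd twists and
$\Omega_f^-$ are handled by the same proof, with a minus sign in
\eqref{eq:symbol}.
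\end{remark}

\begin{remark}
Several ingredients are borrowed. Section \ref{sec:symbols} is the
construction of \cite{KNhor}, carried out at finite level; it rests on the
Birch--Stevens formula and the norm relation of Mazur--Tate \cite{MT}.
Expansions in the $x_i-1$ underlie the horizontal Amice transform of
\cite[Section 2]{KNhor}. The geometric series in Lemma \ref{lem:lagrange} also
appears in \cite[Lemma 3.3]{KN}, and our numbering of monomials in base $p$ is
what remains of the digit map. Reading off $\mu$ and $\lambda$ from a sequence
of coefficients is standard, see \cite[Section 3.1]{PW}. The simplification
comes from computing the moment directly on monomials in the $x_i-1$.
\end{remark}

\section{Recollections on modular symbols}\label{sec:symbols}
This section shows that the modified $L$-values are polynomials over $R$ in
the coordinates $x_i$.

\subsection{Integral functions}
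Let $\cA_n$ be the ring of functions $X_n\to\C_p$ that are polynomials in
$x_1,\dots,x_n$ with coefficients in $R$. The monomials of degree less than
$p$ in each variable form an $R$-basis: they span because $x_i^p=1$, and they
are independent because the $x_i$ independently take $p$ values. For $a$ prime
to $L_n$, the function $\chi\mapsto\chi(a)$ is one of these monomials. We call
$\Phi:X\to\C_p$ \emph{integral} if $\Phi|_{X_n}\in\cA_n$ for all $n$. It is
enough to check this for large $n$, since $X_{n-1}\subset X_n$ is cut out by
$x_n=1$.

\begin{lemma}\label{lem:unit}
If $g\in\cA_n$ and $g(\one)\in R^\times$, then $g$ is a unit of $\cA_n$.
\end{lemma}
\begin{proof}
Since $x_i^p=1$, we have $g^p\equiv g(\one)^p$ modulo $p\cA_n$. Thus
$g^p=g(\one)^p(1-pu)$ with $u\in\cA_n$, and $1-pu$ is inverted by a geometric
series.
\end{proof}

\subsection{Periods}
Let $f$ be one of the $f_h$, of weight $k$, and let $\mathcal O_f$ be the ring
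of integers of its Hecke field. We use the following classical result
\cite{Manin,Shimura}; see also \cite[Section 2.2]{PW}.

\begin{theorem}[Manin, Shimura]\label{thm:periods}
For each sign $\pm$ there is an $\Omega\in\C^\times$ such that
\[
\int_t^{i\infty}f(z)Q(z)\,dz\pm\int_{-t}^{i\infty}f(z)Q(-z)\,dz
\in\Omega\,\mathcal O_f
\]
for all $t\in\Q$ and all $Q\in\Z[z]$ of degree at most $k-2$.
\end{theorem}

For $t\in\Q/\Z$ consider the additive twist
\[
A(t,s):=\sum_{n\geq1}\frac{a_f(n)\exp(2\pi int)}{n^s}
=\frac{(2\pi)^s}{\Gamma(s)}\int_0^\infty f(t+iy)y^{s-1}\,dy,
\]
which the integral continues to an entire function of $s$. Apply Theorem
\ref{thm:periods} with $t=a/M$, $Q(z)=(Mz-a)^{k/2-1}$ and the sign
$(-1)^{k/2-1}$. The expression there becomes
$M^{k/2-1}(A(t,k/2)+A(-t,k/2))$ times a non-zero constant depending only on
$k$. Hence there is a period $\Omega_f^+$ for which the \emph{modular symbols}
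\begin{equation}\label{eq:symbol}
[t]:=\frac{A(t,k/2)+A(-t,k/2)}{2\Omega_f^+}
\end{equation}
are algebraic, and lie in $R$ whenever the denominator of $t$ is prime to $p$.
Rescaling the period by an algebraic number would only add a constant to
$\mu$.

\subsection{Integrality of the modified $L$-values}

\begin{proposition}\label{prop:integral}
The function $L_f^*$ is integral.
\end{proposition}
\begin{proof}
For $\chi\in X$ and a positive multiple $M$ of $D_\chi$, put
\[
B_\chi(M):=\sum_{a\in(\Z/M)^\times}\overline\chi(a)[a/M].
\]
The Gauss sum identity
$\sum_a\overline\chi(a)\exp(2\pi ina/D_\chi)=\chi(n)\tau(\overline\chi)$ shows
that $B_\chi(D_\chi)$ equals $\tau(\overline\chi)L(f,\chi,k/2)/\Omega_f^+$ for
even $\chi$, and $0$ for odd $\chi$.

Let $\ell\nmid M$ be prime. The Hecke recursion
$a_f(\ell n)=a_f(\ell)a_f(n)-\epsilon_f(\ell)\ell^{k-1}a_f(n/\ell)$ gives
\[
\sum_{b=0}^{\ell-1}A\Big(\frac{t+b}{\ell},s\Big)
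=a_f(\ell)\ell^{1-s}A(t,s)-\epsilon_f(\ell)\ell^{k-2s}A(\ell t,s).
\]
Taking $s=k/2$ and adding the cases $t=\pm a/M$, we get
\[
\sum_{b=0}^{\ell-1}\Big[\frac{a+bM}{M\ell}\Big]
=a_f(\ell)\ell^{1-k/2}\Big[\frac aM\Big]
-\epsilon_f(\ell)\Big[\frac{\ell a}M\Big].
\]
Multiply by $\overline\chi(a)$ and sum over $a\in(\Z/M)^\times$. On the left,
$a+bM$ runs through the classes modulo $M\ell$ that are prime to $M$. Those
prime to $\ell$ contribute $B_\chi(M\ell)$, and the multiples of $\ell$
contribute $\overline\chi(\ell)B_\chi(M)$. Therefore
\[
B_\chi(M\ell)=\big(a_f(\ell)\ell^{1-k/2}-\epsilon_f(\ell)\chi(\ell)
-\overline\chi(\ell)\big)B_\chi(M).
\]

Now let $n\geq r$ and $\chi\in X_n$. Passing from $D_\chi$ to $L_n$ one prime
at a time and comparing with \eqref{eq:Lstar}, we find
\begin{equation}\label{eq:BL}
B_\chi(L_n)=B_\chi(D_\chi)
\prod_{\substack{i\leq n\\ \ell_i\nmid D_\chi}}P_{f,i}(\chi)
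=L_f^*(\chi)\prod_{r<i\leq n}P_{f,i}(\chi).
\end{equation}
As a function of $\chi$, the left-hand side lies in $\cA_n$, because
$[a/L_n]\in R$. So does each $P_{f,i}$, because
$\chi\mapsto\chi^{(i)}(\ell_i)$ is a monomial. For $i>r$ we have
$P_{f,i}(\one)\in R^\times$, so $P_{f,i}$ is a unit of $\cA_n$ by Lemma
\ref{lem:unit}. Hence $L_f^*|_{X_n}\in\cA_n$.
\end{proof}

\section{The interpolation argument}\label{sec:interpolation}
For an integer $j\geq0$ with base $p$ expansion $j=\sum_{i\geq1}j_ip^{i-1}$,
$0\leq j_i<p$, define a function on $X$ by
\[
y_j:=\prod_{i\geq1}(x_i-1)^{j_i}.
\]
The $y_j$ with $j<p^n$ form an $R$-basis of $\cA_n$, and those with
$j\geq p^n$ vanish on $X_n$. So the expansions of an integral function $\Phi$
on the various $X_n$ agree with each other: there is a single sequence
$c_0,c_1,\dots$ in $R$ such that
\begin{equation}\label{eq:expansion}
\Phi=\sum_{j<p^n}c_jy_j\quad\text{on }X_n,\text{ for every }n.
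\end{equation}

\subsection{The moment of a monomial}

\begin{lemma}\label{lem:lagrange}
For $0\leq j<p^n$ we have
\begin{equation}\label{eq:monomial}
S_n(y_j)=\frac{\zeta_{p^n}-1}{\zeta_p-1}
\prod_{i=1}^n(\zeta_{p^{n-i+1}}-1)^{j_i},
\qquad
v_p(S_n(y_j))=\frac{j+1}{\varphi(p^n)}-\frac1{p-1}.
\end{equation}
\end{lemma}
\begin{proof}
For a polynomial $g$ of degree less than $p$ and $z^p\neq1$, Lagrange
interpolation at the $p$-th roots of unity reads
\begin{equation}\label{eq:lagrange}
g(z)=\frac1p\sum_{\omega^p=1}g(\omega)\frac{z^p-1}{z\omega^{-1}-1}.
\end{equation}
Indeed, the fraction equals $\sum_{a=0}^{p-1}z^a\omega^{-a}$, and
$\frac1p\sum_\omega g(\omega)\omega^{-a}$ is the $a$-th coefficient of $g$.

Put $z_i=\zeta_{p^{n-i+1}}$, so that $z_i^p=z_{i+1}$ for $i<n$. For
$\chi\in X_{n-1}$, the coordinates of $\chi\chi_n$ are
$x_1(\chi),\dots,x_{n-1}(\chi),z_n$. The sum \eqref{eq:moment} thus factors,
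and \eqref{eq:lagrange} gives
\begin{align*}
S_n(y_j)&=(z_n-1)^{j_n}\prod_{i=1}^{n-1}
\bigg(\frac1p\sum_{\omega^p=1}(\omega-1)^{j_i}
\frac{z_i-1}{z_i\omega^{-1}-1}\bigg)\\
&=(z_n-1)^{j_n}\prod_{i=1}^{n-1}(z_i-1)^{j_i}\frac{z_i-1}{z_{i+1}-1}.
\end{align*}
The fractions telescope, which proves the first formula. The second follows
from $v_p(z_i-1)=p^{i-1}/\varphi(p^n)$.
\end{proof}

\subsection{The dominant term}

\begin{proposition}\label{prop:valuation}
Let $\Phi\neq0$ be an integral function, with coefficients $c_j$ as in
\eqref{eq:expansion}. Then \eqref{eq:main} holds with
\begin{equation}\label{eq:constants}
\mu=\min_jv_p(c_j)<\infty,\qquad\lambda=\min\{j:v_p(c_j)=\mu\}.
\end{equation}
\end{proposition}
\begin{proof}
The minimum exists because some $c_j$ is non-zero and the finite valuations
lie in $\frac1e\Z_{\geq0}$. Let $\varphi(p^n)>e\lambda$; in particular
$\lambda<p^n$. We have $S_n(\Phi)=\sum_{j<p^n}c_jS_n(y_j)$. By
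\eqref{eq:monomial}, the term $j=\lambda$ has the valuation stated in
\eqref{eq:main}, and the valuation of the $j$-th term exceeds it by
\[
v_p(c_j)-\mu+\frac{j-\lambda}{\varphi(p^n)}.
\]
For $j>\lambda$ this is positive. For $j<\lambda$ it is at least
$1/e-\lambda/\varphi(p^n)>0$. So the term $j=\lambda$ determines the valuation
of the sum.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Each $\cA_n$ is a ring, so $\Phi=\prod_hL_{f_h}^*$ is integral by Proposition
\ref{prop:integral}. If $\Phi\neq0$, then Proposition \ref{prop:valuation}
gives \eqref{eq:main} with $\mu<\infty$. If $\Phi=0$, then all the moments
vanish, and we take $\mu=\infty$, $\lambda=0$. Finally, under the proviso,
$L_{f_h}^*(\chi)$ is a non-zero multiple of $L(f_h,\chi,k_h/2)$ for each even
$\chi$, so $\Phi=0$ is equivalent to \eqref{eq:vanish}.
\end{proof}

\begin{remark}
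This section applies equally to characters of order dividing a power $q$ of
$p$: use digits in base $q$ and $z_i=\zeta_{q^{n-i+1}}$. The valuation is then
$\mu-1/\varphi(q)+(\lambda+1)/\varphi(q^n)$, as in
\cite[Proposition 3.5]{KN}.
\end{remark}

\section{On the constants and the vanishing criterion}
The proof of Theorem \ref{thm:main} is complete. We end with some consequences
of \eqref{eq:constants} and with the claims made in Remark \ref{rem:proviso}.

\subsection{Dependence on choices}
The question of how $\mu$ and $\lambda$ depend on the forms, the primes and
the generators is raised in \cite[Remark 1.3]{KN}. Formula
\eqref{eq:constants} gives a partial answer.

\begin{corollary}\label{cor:constants}
Let $\Phi,\Phi'$ be non-zero integral functions with constants
$(\mu,\lambda)$ and $(\mu',\lambda')$.
\begin{enumerate}
\item Neither $\mu$ nor $\lambda$ depends on the generators $b_i$.
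\item If no carry occurs in adding $\lambda$ and $\lambda'$ in base $p$, then
$\Phi\Phi'$ has constants $(\mu+\mu',\lambda+\lambda')$.
\end{enumerate}
\end{corollary}
\begin{proof}
The ring $\cA_n$ is the $R$-span of the functions $\chi\mapsto\chi(a)$ with
$a\in(\Z/L_n)^\times$, and $e\mu$ is the largest $s$ for which
$\varpi^{-s}\Phi$ is integral. So $\mu$ does not depend on the $b_i$. After
scaling we may assume $\mu=\mu'=0$. Take $n$ with $p^n>\lambda+\lambda'$.

In $\cA_n/\varpi$ we have $(x_i-1)^p=0$. Hence $y_jy_{j'}$ equals $y_{j+j'}$
if there is no carry in $j+j'$, and $0$ otherwise. This proves (2). It also
shows that $\lambda$ is the largest $t$ for which $\Phi$ lies in the ideal of
$\cA_n/\varpi$ generated by the $y_j$ with $j\geq t$. Changing $b_i$ replaces
$x_i-1$ by $(x_i-1)(1+x_i+\dots+x_i^{d-1})$ with $p\nmid d$. By Lemma
\ref{lem:unit} this multiplies each $y_j$ by a unit, so the ideals do not
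change.
\end{proof}

The first two coefficients recover \cite[Corollary 4.2]{KN}. We always have
$c_0=\Phi(\one)$. If $m=r=1$, then \eqref{eq:BL} gives
$\Phi=\sum_{a=0}^{\ell_1-2}[b_1^a/\ell_1]x_1^{-a}$ on $X_1$, whence
\[
c_1\equiv-\sum_{a=0}^{\ell_1-2}a\,[b_1^a/\ell_1]\pmod p,
\]
a Kurihara number up to sign. If $c_1$ is a unit and $c_0$ is not, then
$(\mu,\lambda)=(0,1)$. In that case Corollary \ref{cor:constants} also shows
that $(L_f^*)^d$ has constants $(0,d)$ for $1\leq d<p$.

\subsection{Vanishing Euler factors}\label{sec:degenerate}

\subsubsection{A counterexample}
We exhibit a case in which $\mu=\infty$ although \eqref{eq:vanish} fails. Let
$p=2$, $m=r=1$, $\ell_1=5$, and let $f$ be the newform of
\[
E:\ y^2+y=x^3+x^2-12x-21.
\]
This is the curve 67A1 of \cite{Cremona}. It has conductor $67$, discriminant
$-67$, and $L(E,1)\neq0$. Its affine points over $\F_5$ are $(2,1)$, $(2,3)$
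and $(4,2)$, so $a_f(5)=2$.

At the points of order two, $w=2x$ is a root of $w^3+2w^2-48w-166$, which is
Eisenstein at $2$. Thus $K=\Q(E[2])$ is an $S_3$-extension with quadratic
subfield $\Q(\sqrt{-67})$, and it is linearly disjoint from
$\Q(\sqrt{-1},\sqrt5)$. By Chebotarev's theorem we can choose distinct primes
$\ell_2,\ell_3,\dots$ that split completely in the latter field and have
Frobenius of order three in $K$. For $i\geq2$ the number $\#E(\F_{\ell_i})$ is
then odd, so $\ell_i$ is a Taylor--Wiles prime, and the Legendre symbol
$\chi_i$ satisfies
\[
\chi_i(-1)=\chi_i(5)=\chi_i(-67)=1.
\]
On the other hand $\chi_1(-1)=1$ and $\chi_1(-67)=-1$.

Let $\chi\in X$. If $5\nmid D_\chi$, then \eqref{eq:Lstar} contains the factor
$P_{f,1}(\chi)=2-2\chi(5)=0$. If $5\mid D_\chi$, then the twist of $E$ by
$\chi$ has root number $\chi(-67)=-1$, so $L(f,\chi,1)=0$. Hence $L_f^*=0$ and
$\mu=\infty$, whereas $L(f,1)\neq0$.

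\subsubsection{Removing the exceptional factors}
A change of normalization avoids this phenomenon. Define $\Phi^\circ$ in the
same way as the function $\Phi$ of Theorem \ref{thm:main}, but omit the first
product in \eqref{eq:Lstar}. The $L$-values are then modified only at primes
dividing the conductor.

\begin{corollary}
Formula \eqref{eq:main} holds for $\Phi^\circ$, with some $\mu\geq-r$ and
$\lambda\geq0$. Here $\mu=\infty$ if and only if \eqref{eq:vanish} holds.
\end{corollary}
\begin{proof}
Condition \eqref{eq:vanish} says exactly that $\Phi^\circ=0$. By Proposition
\ref{prop:valuation}, it suffices to show that $p^r\Phi^\circ$ is integral.
Let $n\geq r$. For $I\subset\{1,\dots,r\}$, let $Y_I$ be the set of
$\chi\in X_n$ with $\{i\leq r:\ell_i\mid D_\chi\}=I$. Apply Proposition
\ref{prop:integral} to the sequence of those $\ell_i$ with $i\in I$ or $i>r$,
with $|I|$ in place of $r$. The first product in \eqref{eq:Lstar} is then
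empty on $Y_I$, so $\Phi^\circ$ agrees on $Y_I$ with some $g_I\in\cA_n$. The
function $s_i=1+x_i+\dots+x_i^{p-1}$ equals $0$ if $\ell_i\mid D_\chi$, and
$p$ otherwise. Therefore
\[
p^r\Phi^\circ|_{X_n}=\sum_Ig_I\prod_{i\in I}(p-s_i)
\prod_{i\leq r,\ i\notin I}s_i\in\cA_n.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Cremona}
J. E. Cremona, \emph{Algorithms for modular elliptic curves}, 2nd ed.,
Cambridge University Press, 1997.

\bibitem{FKK}
J. Fearnley, H. Kisilevsky and M. Kuwata, \emph{Vanishing and non-vanishing
Dirichlet twists of $L$-functions of elliptic curves}, J. Lond. Math. Soc. (2)
\textbf{86} (2012), 539--557.

\bibitem{FN}
M. Fischer and A. C. Nordentoft, \emph{Diophantine rank stability and
non-vanishing of $L$-functions}, arXiv:2606.31646.

\bibitem{KNhor}
D. Kriz and A. C. Nordentoft, \emph{Horizontal $p$-adic $L$-functions},
arXiv:2310.20678.

\bibitem{KN}
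D. Kriz and A. C. Nordentoft, \emph{$p$-adic moments of $L$-functions},
arXiv:2507.01836.

\bibitem{Manin}
Yu. I. Manin, \emph{Periods of parabolic forms and $p$-adic Hecke series},
Math. USSR-Sb. \textbf{21} (1973), 371--393.

\bibitem{MSD}
B. Mazur and P. Swinnerton-Dyer, \emph{Arithmetic of Weil curves}, Invent.
Math. \textbf{25} (1974), 1--61.

\bibitem{MT}
B. Mazur and J. Tate, \emph{Refined conjectures of the ``Birch and
Swinnerton-Dyer type''}, Duke Math. J. \textbf{54} (1987), 711--750.

\bibitem{PW}
R. Pollack and T. Weston, \emph{Mazur--Tate elements of nonordinary modular
forms}, Duke Math. J. \textbf{156} (2011), 349--385; arXiv:0906.1741.

\bibitem{Rohrlich}
D. E. Rohrlich, \emph{On $L$-functions of elliptic curves and cyclotomic
towers}, Invent. Math. \textbf{75} (1984), 409--423.

\bibitem{Shimura}
G. Shimura, \emph{On the periods of modular forms}, Math. Ann. \textbf{229}
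(1977), 211--221.

\end{thebibliography}
\end{document}
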